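\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Finite group actions on nilpotent orbit closures in all types}
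\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the $\Q$-factorial terminalizations of the quotient of a normalized nilpotent orbit closure, in any simple Lie algebra, by any finite group of inner automorphisms. They are the quotients of the terminalizations of the orbit closure exactly when the group avoids a short list of reflections. Otherwise the singularity is a linear quotient, or a quotient of the minimal orbit closure of $\mf{sl}_n$, $\mf{so}_n$ or $G_2$. For $\mf{sl}_n$ and $\mf{so}_n$ we construct all terminalizations and express the Mori fan through characters and Calogero--Moser hyperplanes of reflection groups. For $G_2$ there are one or two terminalizations, and we decide which. Outer automorphisms are covered as well, except for certain groups acting on the minimal orbits of $\mf{sl}_3$ and $\mf{sl}_4$.
\end{abstract}

\maketitle
\tableofcontents

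\section{Introduction}

The $\Q$-factorial terminalizations of normalized nilpotent orbit closures were classified by Namikawa and Fu \cite{NaInd,Fu}. Those of linear symplectic quotients are governed by Calogero--Moser spaces \cite{Be,BST}. Bellamy, Feigin and Shlykov \cite{BFS} recently considered quotients of orbit closures by finite groups of inner automorphisms. For a non-minimal orbit of $\mf{sl}_n$, they proved that the terminalizations of the quotient are the quotients of the symplectic resolutions. They point out that this can fail for the minimal orbit, and they ask what happens in other types. In this paper we remove both restrictions.

\subsection*{Main results}

Let $\mf g$ be a complex simple Lie algebra, $\mc O\neq0$ a nilpotent orbit, $Y$ the normalization of $\overline{\mc O}$, and $\Gamma\subset\Aut(\mf g)$ a finite group preserving $\mc O$. By a \emph{terminalization} we always mean a projective $\Q$-factorial one, taken up to isomorphism over the base. An automorphism of finite order is a \emph{reflection of $Y$} if its fixed locus has a component of codimension two. Let $\Gamma_0\subset\Gamma$ be the subgroup generated by the reflections.

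\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] Up to isomorphism of triples $(\mf g,\mc O,\gamma)$, the reflections $\gamma$ are exactly the following, where $n=\dim V$.
\[
\begin{array}{l|l|l|l}
 &\mf g&\mc O&\gamma\\ \hline
\mathrm A&\mf{sl}(V),\ n\ge3&\text{minimal}&\text{induced by a complex reflection of }V\\
\mathrm A'&\mf{sl}_3&\text{minimal}&\text{outer, of order four}\\
\mathrm B&\mf{so}(V),\ n\ge6&\text{minimal}&\text{induced by an orthogonal reflection of }V\\
\mathrm B'&\mf{so}(V),\ n\ge5&(3,1^{n-3})&\text{induced by an orthogonal reflection of }V\\
\mathrm C&\mf{sp}(V),\ n\ge2&\text{minimal}&\text{non-trivial, induced by }g\text{ with }\rk(g-1)=2\\
\mathrm G&G_2&\text{minimal}&\text{of order three, with }\mf g^\gamma=\mf{sl}_3
\end{array}
\]
\item[(ii)] Suppose that $\Gamma$ is inner. Then $X\mapsto X/\Gamma$ is a bijection from the terminalizations of $Y$ to those of $Y/\Gamma$ if and only if $\Gamma$ contains no element of this table. In that case the two Mori fans coincide.
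\item[(iii)] For every $\Gamma$, the Mori fan of $Y/\Gamma$ is the intersection of the Mori fan of $Y/\Gamma_0$ with the subspace of $\Gamma$-invariant classes. The crepant partial resolutions of $Y/\Gamma$ are the quotients of the ample models of these classes.
\end{enumerate}
\end{theorem}

For non-minimal orbits of $\mf{sl}_n$, part (ii) is the main theorem of \cite{BFS}. By part (iii), it remains to treat groups generated by reflections.

To state the result, let $W\subset GL(V)$ be a finite reflection group. Let $\mf c$ be the real vector space of class functions $s\mapsto c_s\in\C$ on its reflections with $c_{s^{-1}}=\overline{c_s}$. For $\chi\in\Irr W$, and for a reflection hyperplane $H$ with pointwise stabilizer $W_H$, put
\[
e_\chi(c)=\sum_s c_s\frac{\chi(s)}{\chi(1)},\qquad
k_{H,j}(c)=\sum_{1\neq s\in W_H}c_s\det(s)^j .
\]
Let $\mf c^+$ be the cone where $k_{H,0}\ge\dots\ge k_{H,|W_H|-1}$ for all $H$. For a Coxeter group this is the cone $c_s\ge0$. Each parabolic subgroup $P\subset W$ has its arrangement $\mc A(P)$ of Calogero--Moser hyperplanes, recalled in Section~\ref{sec:CM}. Let $\mc A_d$ be the set of preimages of these hyperplanes under $c\mapsto c|_P$, for all $P$ with $\dim V^P\ge d$. Here and below, equations that hold identically are discarded.

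\begin{theorem}\label{thm:min}
Let $\mc O$ be minimal and let $\Gamma\neq1$ be generated by reflections of $Y$. In \textup{(i)} and \textup{(ii)}, let $W$ be the group generated by the linear reflections of $V$ that induce elements of $\Gamma$.
\begin{enumerate}
\item[(i)] Let $\mf g=\mf{sl}(V)$ with $n\ge3$, and let $\Gamma$ be inner. The Mori fan of $Y/\Gamma$ is the subdivision of $\{(c,t)\}=\mf c^+\times\R$ by $\mc A_1$ and the hyperplanes $e_\chi(c)=t$, $\chi\in\Irr W$.
\item[(ii)] Let $\mf g=\mf{so}(V)$ with $n\ge6$, and let every reflection in $\Gamma$ come from an orthogonal reflection of $V$. The Mori fan of $Y/\Gamma$ is the subdivision of $\mf c^+$ by $\mc A_3$ and the hyperplanes $e_\chi(c)=0$, $\chi\in\Irr W$.
\item[(iii)] Let $\mf g=G_2$. Then $Y/\Gamma$ has two terminalizations if $\Gamma$ is binary tetrahedral, and one otherwise.
\item[(iv)] Let $\mf g=\mf{so}_8$, and let $\Gamma$ map onto $\mathrm{Out}(\mf g)=S_3$. Then $Y/\Gamma$ has one terminalization.
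\end{enumerate}
In \textup{(i)} and \textup{(ii)}, every terminalization is a Hamiltonian reduction of a terminalization of $(V\oplus V^*)/W$, by $\C^\times$ and by $SL_2$ respectively.
\end{theorem}

Row $\mathrm B'$ reduces to part (ii). In that row $Y$ is the quotient of the minimal orbit closure of $\mf{so}(V\oplus\C)$ by the reflection fixing $V$ \cite{BK}, so one applies (ii) to $W\times\Z/2$. The hypothesis of (ii) holds also for $n=5$, because an inner reflection of $\mf{so}_6=\mf{sl}_4$ has no eigenvalue $\pm1$ on $\C^6$. In row C we have $Y=V/\{\pm1\}$, so $Y/\Gamma$ is a linear quotient and \cite{Be} applies.

Thus all orbits and all finite groups of inner automorphisms are accounted for, with linear quotients as the input. We do not compute new Calogero--Moser hyperplanes. They are known for all Coxeter groups, for the groups $G(m,1,k)$, and for all but six exceptional complex reflection groups \cite{BST,BT}. In particular (ii) is fully explicit. For outer automorphisms one case is left open: the minimal orbit of $\mf{sl}_3$ or $\mf{sl}_4$, with $\Gamma$ containing both an inner and an outer reflection.

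The authors of \cite{BFS} announce a companion paper, which we have not seen, treating $S_n$ and the minimal orbit of $\mf{sl}_n$ by variation of GIT. We claim no priority for that case. Bellamy, Feigin and Hird \cite{BFH} studied the $\C^\times$- and $SL_2$-invariants in Cherednik algebras. They deformed $\overline{\mc O}_{\min}/W$ in type A by reducing Calogero--Moser spaces, and suggested that this should lead to an enumeration of its terminalizations. Part (i) carries this out. For $W=(\Z/2)^n$, part (ii) gives the arrangement of hyperpolygon spaces found in \cite{BCRSW}. The role of fixed loci of codimension two is familiar from the compact setting \cite{BGMM}.

\section{Preliminaries}

In Sections 2--4, $Y$ is any conic symplectic singularity, with vertex $0$. Group actions preserve the grading and the symplectic form, and moment maps are homogeneous. An open subset is \emph{big} if its complement has codimension at least two.

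\subsection{Birational geometry}

Crepant partial resolutions $\rho\colon X\to Y$ are assumed normal and projective. We use the following facts; see \cite{BCHM,NaBir} and \cite[\S\S4--5]{BFS}.

The map $\rho$ is semismall, $X$ has symplectic singularities, and actions of connected groups lift to $X$. There are finitely many symplectic leaves, and the normalization of each leaf closure has symplectic singularities \cite{KaP}. For a morphism $X\to X'$ of crepant partial resolutions, the locus in $X'$ over which it is not an isomorphism is a union of leaves \cite[\S2]{BST}.

Let $Y_1$ be the union of the leaves of codimension at most two, and $X_1\to Y_1$ its minimal resolution. Then $X_1$ is a big open subset of every terminalization. Put $N^1(Y)=\Pic(X_1)_\R$. The exceptional divisors $E_i$ give an exact sequence
\begin{equation}\label{eq:exact}
0\to\textstyle\bigoplus_i\R E_i\to N^1(Y)\to\Cl(Y)_\R\to0 .
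\end{equation}
The movable cone $\Mov(Y)$ consists of the classes that are non-negative on the curves contracted by $X_1\to Y_1$. A rational movable class $D$ has an \emph{ample model}
\[
Y_D=\Proj\textstyle\bigoplus_m H^0(X_1,mD),
\]
with $m$ sufficiently divisible. Every crepant partial resolution arises in this way. Two classes have the same model if and only if they lie in the relative interior of the same cone of the Mori fan. The open chambers correspond to the terminalizations. If $D$ is in the interior of $\Mov(Y)$, then $Y_D$ contains $X_1$, and $D$ lies in an open chamber if and only if $Y_D$ is $\Q$-factorial.

If a connected reductive group $K$ acts, we put $N^1_K(Y)=\Pic^K(X_1)_\R$. This is an extension of $N^1(Y)$ by the real span of the characters of $K$.

\subsection{Poisson deformations}\label{sec:def}

A terminalization $X$ has a universal graded Poisson deformation $\mc X\to N^1(Y)_\C$, projective over $\mc Y=\Spec\C[\mc X]$. It has the following properties \cite{NaFlop,NaDef,NaBir,Lo}.
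\begin{enumerate}
\item[(D1)] Ample classes on $X$ extend to ample classes on $\mc X$, and $\mc X_\lambda=\mc Y_\lambda$ for general $\lambda$.
\item[(D2)] The family $\mc X$ is formally a product at each point of $X$ \cite[Theorem~17]{NaFlop}.
\item[(D3)] The first order deformation in the direction of a line bundle with transition functions $g_{ij}$ is its twistor deformation. It is glued from trivial deformations by the Hamiltonian vector fields of $\log g_{ij}$. This normalizes the identification of the base with $N^1(Y)_\C$.
\item[(D4)] The Namikawa Weyl group acts on $N^1(Y)$ with fundamental chamber $\Mov(Y)$. It acts compatibly on $\mc Y$ by graded Poisson automorphisms that are trivial on $Y$.
\end{enumerate}
Hamiltonian actions of connected reductive groups extend to $\mc X$ and $\mc Y$. In the degree of the symplectic form, $\C[\mc Y]$ is a central extension of $\C[Y]$. So for $SL_2$ the moment map extends uniquely, and the Namikawa Weyl group preserves it.

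\subsection{Calogero--Moser spaces}\label{sec:CM}

Let $W\subset GL(V)$ be a reflection group and $Z=(V\oplus V^*)/W$. The torus $T=\C^\times$ acts with weights $1$ and $-1$ on $V$ and $V^*$. The Calogero--Moser space $Z_c$ is the spectrum of the centre of the rational Cherednik algebra with relations
\[
[y,x]=\sum_s c_s\langle y,x-sx\rangle s\qquad(y\in V,\ x\in V^*).
\]
The Euler element $\sum_i x_iy_i+\sum_s c_ss$ is central, and we scale the symplectic form so that it is a Hamiltonian for $T$. The $T$-fixed points of $Z_c$ are the supports of the baby Verma modules \cite{Go}. The values of the Euler element at these points are therefore the numbers $e_\chi(c)$.

By \cite[Theorem~1.4]{Be}, the family $(Z_c)$ is the family $\mc Y$ attached to $Z$. The resulting isomorphism $N^1(Z)\cong\mf c$ comes from the McKay correspondences for the groups $W_H$. So it is the same for all terminalizations, and it commutes with restriction to parabolic subgroups. Using the Namikawa Weyl group, we arrange that $\Mov(Z)=\mf c^+$. Each orbit of reflection hyperplanes $H$ contributes $|W_H|-1$ exceptional divisors.

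The parameters at which $|Z_c^T|$ drops form a hyperplane arrangement $\mc A(W)$. The Mori fan of $Z$ is the subdivision of $\mf c^+$ by $\mc A(W)$ \cite{NaBir,BST}.

\section{Hamiltonian actions}

Let $\rho\colon X\to Y$ be a crepant partial resolution and $M$ a leaf of $X$. Take an equivariant projective resolution $\widehat M\to\overline M$ that is an isomorphism over $M$. The form on $M$ extends to $\widehat M$. It is exact there, because it has positive weight. By Hodge theory,
\begin{equation}\label{eq:iso}
\text{its pull-back to any smooth projective variety is zero.}
\end{equation}

\begin{lemma}\label{lem:leaves}
The map $\overline M\to\rho(\overline M)$ is generically finite. In particular, the leaves contained in $\rho^{-1}(0)$ are points.
\end{lemma}

\begin{proof}
The map is Poisson and its target is a leaf closure, so a general fibre is generically symplectic. It is also isotropic, by \eqref{eq:iso}.
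\end{proof}

For the rest of this section, $T=\C^\times$ acts on $Y$ in a Hamiltonian way with $Y^T=\{0\}$. Let $X^\pm$ be the set of $x$ such that $t^{\pm1}x$ has a limit as $t\to0$. Let $X_p^\pm$ be the subset where this limit is $p$.

\begin{lemma}\label{lem:attr}
The set $X^T$ is finite, and $\dim X_p^\pm=\frac12\dim X$ for every $p\in X^T$.
\end{lemma}

\begin{proof}
The variety $X^T$ is projective. For each leaf $M$, the set $M^T$ is symplectic, and it is isotropic by \eqref{eq:iso}. Hence it is finite.

On a Bia{\l}ynicki-Birula cell of $\widehat M$, the invariant form is pulled back from a projective fixed component, so it vanishes. Thus $X_p^\pm\cap M$ is isotropic, and $\dim X_p^\pm\le\frac12\dim X$.

For the opposite inequality, work in a $T$-stable affine neighbourhood of $p$. Lift homogeneous systems of parameters of the cones $X_p^+$ and $X_p^-$ to semi-invariant functions, and let $F$ be their common zero set. The fibre of $F\to F\git T$ through $p$ is $F_p^+\cup F_p^-=\{p\}$. So all orbits in $F$ near $p$ are points, and $p$ is isolated in $F$. Therefore $\dim X\le\dim X_p^++\dim X_p^-$.
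\end{proof}

Let $w_p(L)$ be the weight of $T$ on the fibre at $p$ of an equivariant line bundle $L$. When $X$ is a terminalization, $w_p$ is a linear form on $N^1_T(Y)$. Choose a component $\Lambda_p$ of $\overline{X_p^+}$ of dimension $\frac12\dim X$. If $L$ is ample, an equivariant embedding in $\PP^N\times Y$ shows that
\begin{equation}\label{eq:order}
w_q(L)<w_p(L)\quad\text{for all }q\in\Lambda_p^T\setminus\{p\}.
\end{equation}

\begin{lemma}\label{lem:lowest}
Suppose that $Y^+$ is irreducible and meets $Y_{\mathrm{reg}}$, and that $Y^+\cap Y_1$ is big in $Y^+$. Let $X$ be a terminalization, $L$ ample, and $p_0$ a fixed point minimizing $w_p(L)$. Then the form $w_{p_0}$ does not depend on $X$ or $L$. It is invariant under all automorphisms of $Y$ commuting with $T$.
\end{lemma}

\begin{proof}
By \eqref{eq:order}, the projective variety $\Lambda_{p_0}\cap\rho^{-1}(0)$ has only one fixed point, so it is a point. Hence $\Lambda_{p_0}\to Y^+$ is finite. It is surjective by dimension, and so birational. Thus the normalization $S$ of $Y^+$ maps to $X$, with its vertex going to $p_0$.

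As $T$ contracts $S$, the pull-back of an equivariant line bundle $D$ has a nowhere vanishing section. This section is unique up to scalar and has weight $w_{p_0}(D)$. The same holds on the big open subset of $S$ lying over $Y_1$. The map from that subset to $X_1$ involves no choices.
\end{proof}

The next lemma is a version of the Duistermaat--Heckman theorem that allows singular fixed points. Its first assertion is essentially in \cite[\S2]{BST}.

\begin{lemma}\label{lem:DH}
Let $X$ be a terminalization and $h\in\C[\mc Y]$ a Hamiltonian for $T$.
\begin{enumerate}
\item[(i)] The reduced locus $\mc X^T$ is a disjoint union of sections $\lambda\mapsto p(\lambda)$, $p\in X^T$. The functions $h_p(\lambda)=h(p(\lambda))$ are linear, and the form $h_p-w_p$ on $N^1_T(Y)$ does not depend on $p$.
\item[(ii)] Suppose that the action extends to a Hamiltonian action of $SL_2\supset T$, and that $h$ is a component of its moment map. Then $h_p=w_p$ on $N^1_{SL_2}(Y)=N^1(Y)$. The multiset $\{w_p\}$ is stable under $-1$ and under the Namikawa Weyl group.
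\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (D2), each constant vector field $\lambda$ on the base lifts to a vector field $\xi_\lambda$ near $p$. Taking its weight zero part, we may assume that $\xi_\lambda$ is $T$-invariant. It is then tangent to the reduced fixed locus. That locus is finite over the base, so Zariski's lemma on derivations shows that it is \'etale over the base at $p$. The contracting action now gives the sections. Each $h_p$ is linear because $h$ has the same degree as the coordinates on the base.

Let $L$ be an equivariant line bundle. Cover $X$ by $T$-stable affine open sets on which $L$ has generators $s_i$ of weights $a_i$. On the first order deformation (D3), write $h=h_0+\epsilon f_i$ in the $i$th chart. Then
\[
f_i-f_j=\{h_0,\log(s_i/s_j)\}=a_i-a_j,
\]
where we fix the sign in (D3) to make this hold. So $f_i=a_i+f$ for some $f\in\C[Y]$.

Suppose that $p$ lies in the $i$th chart. Along $X$ we have $\xi_L=\partial_\epsilon+\eta$, where $\eta$ is a vector field on $X$ near $p$. Only the weight zero part of $\eta$ contributes to $(\eta h_0)(p)$, and that part vanishes at the isolated fixed point $p$. Therefore
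\[
h_p(L)=(\xi_Lh)(p)=f_i(p)=w_p(L)+f(0).
\]

(ii) The Weyl group of $SL_2$ shows that $\{h_p\}$ and $\{w_p\}$ are both stable under $-1$. So the common difference $h_p-w_p$ is zero. For general $\lambda$, the numbers $w_p(\lambda)$ are then the values of $h$ on $\mc Y_\lambda^T$, and the last claim follows from (D4).
\end{proof}

\begin{lemma}\label{lem:ss}
Suppose that $K=SL_2\supset T$ acts on $Y$ with moment map $\mu$, and that $\mu^{-1}(0)$ has codimension three in $Y$. Let $L'$ be ample on a crepant partial resolution $X'$. Then $\mu$ vanishes at some $L'$-semistable point of $X'$.
\end{lemma}

\begin{proof}
Take a terminalization $X\to X'$ and put $L=mL'+A$, with $A$ ample and $m\gg0$. Since $X^T$ is finite, the Hilbert--Mumford criterion shows that $L$-semistable points map to $L'$-semistable points. So it suffices to treat $(X,L)$.

Let $\lambda$ be general. In the restriction of $\mc Y$ to the line $\C\lambda$, the zero locus of $\mu$ has dimension at least $\dim Y-2$. It is therefore not contained in $Y$. After scaling, $\mu$ vanishes on some closed orbit $Kx\subset\mc Y_\lambda=\mc X_\lambda$.

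The stabilizer $K_x$ is reductive. If it is infinite, we may assume that $x=p(\lambda)$. Then $w_p(\lambda)=h(x)=0$, so $w_p=0$ as $\lambda$ is general. In either case, a power of $L$ has a nowhere vanishing invariant section on $Kx$. By Serre vanishing and reductivity, a power of this section extends to an invariant section on $\mc X$.

So the GIT quotient of $\mu^{-1}(0)\subset\mc X$ is non-empty. It is projective over $\mc Y\git K$. Its image is closed and conic, and hence contains the vertex. A semistable point over the vertex lies in $X$.
\end{proof}

\section{Quotients of crepant partial resolutions}

Let a finite group $\Gamma$ act faithfully on $Y$. Define reflections and $\Gamma_0$ as in the introduction. The next result is a variant of \cite[\S5]{BFS}. We do not need the action to lift to a terminalization.

\begin{theorem}\label{thm:restrict}
Pull-back identifies $N^1(Y/\Gamma)$ with $N^1(Y/\Gamma_0)^\Gamma$, and the Mori fan of $Y/\Gamma$ with the restriction of the Mori fan of $Y/\Gamma_0$ to this subspace. For a rational movable class $D$ we have $(Y/\Gamma)_D=(Y/\Gamma_0)_D/\Gamma$.
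\end{theorem}

\begin{proof}
Suppose that $\gamma$ fixes pointwise a subvariety of codimension two in $Y/\Gamma_0$. Then some element of $\gamma\Gamma_0$ does so in $Y$, and hence $\gamma\in\Gamma_0$. We may therefore replace $Y$ by $Y/\Gamma_0$ and assume that there are no reflections.

Let $Y^\circ\subset Y_1$ be the locus where $\Gamma$ acts freely, and $X^\circ$ its minimal resolution. Fixed loci in $Y_{\mathrm{reg}}$ have even codimension, so $Y\setminus Y^\circ$ has codimension at least three. By semismallness, $X^\circ$ is big in every terminalization of $Y$, and $X^\circ/\Gamma$ is big in every terminalization of $Y/\Gamma$. Hence $N^1(Y/\Gamma)=N^1(Y)^\Gamma$. The contracted curves correspond, so $\Mov(Y/\Gamma)=\Mov(Y)^\Gamma$.

Taking invariants in section rings gives $(Y/\Gamma)_D=Y_D/\Gamma$. Conversely, $Y_D$ is the normalization of $(Y/\Gamma)_D$ in $\C(Y)$. So two invariant classes have the same model over $Y$ exactly when they have the same model over $Y/\Gamma$. This identifies the fans.
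\end{proof}

\begin{corollary}\label{cor:bij}
Suppose that $\Gamma$ lies in a connected group acting on $Y$. Then $X\mapsto X/\Gamma$ is a bijection between terminalizations if and only if $\Gamma$ contains no reflection. In that case the Mori fans coincide.
\end{corollary}

\begin{proof}
A connected group acts trivially on $N^1(Y)$, so Theorem~\ref{thm:restrict} gives one direction. Now let $\gamma$ be a reflection. The fibres of $X_1\to Y_1$ are points or trees of projective lines, so each $\gamma$-stable fibre contains a fixed point. Thus $X_1^\gamma$ has codimension two. Then $X_1/\Gamma$ is singular in codimension two, and no $X/\Gamma$ is terminal.
\end{proof}

\section{Reflections of nilpotent orbit closures}

From now on $Y$ is the normalization of $\overline{\mc O}$. Parts (ii) and (iii) of Theorem~\ref{thm:main} follow from part (i) and the previous section.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
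Every non-trivial finite order automorphism of $\mf{sl}_2$ is a reflection, since it fixes the vertex. So let $\mf g\neq\mf{sl}_2$. Write $\mf g=\mf k\oplus\mf m$, where $\mf k=\mf g^\gamma$ and $\mf m$ is the sum of the other eigenspaces.

Consider the image in $\overline{\mc O}$ of a fixed component of codimension two. If it missed $\mc O$, it would be the closure of a non-zero orbit contained in $\mf k$. This is impossible, because such an orbit spans $\mf g$. At $e\in\mc O\cap\mf k$ we have $T_e\mc O=[\mf k,e]\oplus[\mf m,e]$. So $\gamma$ is a reflection if and only if
\begin{equation}\label{eq:rank}
\dim[\mf m,e]=2\quad\text{for some }e\in\mc O\cap\mf k .
\end{equation}

Assume \eqref{eq:rank}. Inside $\mf k$, the element $e$ degenerates to a highest root vector $e_0$ of a simple ideal $\mf k_1$. By semicontinuity, $\dim[\mf m,e_0]\le2$. A minimal orbit has dimension $2h^\vee-2$, where $h^\vee$ is the dual Coxeter number. Hence
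\begin{equation}\label{eq:cox}
h^\vee(\mf k_1)\ge h^\vee(\mf g)-1 .
\end{equation}

\emph{Exceptional types and triality.} The diagram of $\mf k_1\ne\mf g$ is a proper subdiagram of an affine diagram of $\mf g$, possibly twisted \cite[Chapter~8]{Kac}. For $F_4,E_6,E_7,E_8$ this gives $h^\vee(\mf k_1)\le7,9,12,18$, whereas $h^\vee(\mf g)=9,12,18,30$. If $\mf g=\mf{so}_8$ and $\gamma$ has order three in $\mathrm{Out}(\mf g)$, it gives $h^\vee(\mf k_1)\le4$, whereas $h^\vee(\mf g)=6$. All these cases violate \eqref{eq:cox}. For $G_2$ we must have $\mf k=\mf{sl}_3$ and $\mf m=\C^3\oplus\C^{3*}$. Then \eqref{eq:rank} says that $e$ has rank one, which is row G.

\emph{Orthogonal algebras, $n\ge7$.} We may now assume that $\gamma$ comes from $O(V)$. Then $\mf k$ is a sum of two orthogonal algebras and some algebras $\mf{gl}_k$ with $2k\le n$. As $h^\vee(\mf g)=n-2$, the inequality \eqref{eq:cox} forces $\mf k=\mf{so}_{n-1}$. So $\gamma$ is an orthogonal reflection and $\mf m=\C^{n-1}$. Then \eqref{eq:rank} says that $e$ has rank two, that is, Jordan type $(2^2,1^{n-4})$ or $(3,1^{n-3})$. These are rows B and $\mathrm B'$. This last computation is also valid for $n=5,6$.

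\emph{Special linear algebras, $n\ge3$.} If $\gamma$ is inner, \eqref{eq:cox} forces $\mf k=\mf{gl}_{n-1}$ and $\mf m=\C^{n-1}\oplus(\C^{n-1})^*$. Then \eqref{eq:rank} says that $e$ has rank one, which is row A.

If $\gamma$ is outer, then $\mf k=\mf{so}_a\oplus\mf{sp}_b\oplus\bigoplus\mf{gl}_{k_i}$ with $a+b+2\sum k_i=n$. So $h^\vee(\mf k_1)\le\max(n-2,\frac n2+1)$, and $n\le4$. For $n=4$ we get $\mf k=\mf{sp}_4$, so $\gamma$ is an orthogonal reflection for $\mf{so}_6$. For $n=3$ there are two possibilities. If $\mf k=\mf{so}_3$, then $\mf m=S^4\C^2$ and \eqref{eq:rank} fails. If $\mf k=\mf{sp}_2$, then $\mf m=\C^2\oplus\C^2\oplus\C$ and \eqref{eq:rank} holds. This is the unique class of outer automorphisms of order four, which is row $\mathrm A'$.

\emph{Symplectic algebras, $n=2m\ge4$.} By \eqref{eq:cox}, either $\mf k=\mf{gl}_m$ or $\gamma$ is induced by some $g$ with $\rk(g-1)=2$. In the first case $\mf m=S^2\C^m\oplus(S^2\C^m)^*$, on which $e$ has rank at least $2m\ge4$.

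In the second case write $e=e_1+e_2\in\mf{sp}_{n-2}\oplus\mf{sp}_2$. The rank of $e$ on $\C^{n-2}\otimes\C^2\subset\mf m$ is at least $\max(2\rk e_1,(n-2)\rk e_2)$. So either $e$ has rank one, or $n=4$ and both $e_i$ are non-zero. The latter is row $\mathrm B'$ for $\mf{so}_5$. The former is row C, where \eqref{eq:rank} holds for $e=e_1$ of rank one.
\end{proof}

\section{Minimal orbits in classical types}

We now prove parts (i) and (ii) of Theorem~\ref{thm:min}. The group $W$ is finite, because its images in $PGL(V)$ and under the determinant are finite. Let $U=V\oplus V^*$ and $Z=U/W$. In case (i) put $K=T$. In case (ii) write $U=V\otimes\C^2$ and put $K=SL_2\supset T$.

Let $\mu$ be the moment map, $N=\mu^{-1}(0)\subset U$, and $N^\circ$ the complement of the null cone in $N$. Classically $N\git K=Y$, and $N^\circ\to\mc O$ is a principal $K$-bundle. The map is $(v,\xi)\mapsto v\otimes\xi$ in case (i), and $(v,v')\mapsto v\wedge v'$ in case (ii).

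\begin{lemma}\label{lem:coord}
There is a linear form $t$ on $N^1_K(Z)$ such that, for every terminalization $\widetilde Z$,
\[
\{w_p\mid p\in\widetilde Z^T\}=\{e_\chi-t\mid\chi\in\Irr W\}.
\]
In case \textup{(i)}, the pair $(c,t)$ identifies $N^1_K(Z)$ with $\mf c\times\R$. In case \textup{(ii)}, $t=0$.
\end{lemma}

\begin{proof}
For a given $\widetilde Z$, apply Lemma~\ref{lem:DH}(i) to the Euler element. On $\mf c^+$, the smallest of the forms $e_\chi$ is $e_{\det^{-1}}=\sum_Hk_{H,|W_H|-1}$. So $t=e_{\det^{-1}}-w_{p_0}$. This is independent of $\widetilde Z$ by Lemma~\ref{lem:lowest}, applied to $Z^+=V/W$. In case (i), $t$ is non-zero on the characters of $T$. In case (ii), both $\{w_p\}$ and $\{e_\chi\}$ are stable under $-1$, so $t=0$.
\end{proof}

Let $L\in N^1_K(Z)$ be a rational class lying over the interior of $\mf c^+$. Define
\[
N_L=\mu^{-1}(0)\subset Z_L,\qquad X_L=N_L\git_LK\longrightarrow Y/\Gamma .
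\]
Let $u\in U$ have stabilizer $P$ in $W$. Near its image, $Z$ is \'etale locally $U^P\times Z_P$, where $Z_P=(U/U^P)/P$. Classes in $N^1(Z)$ are represented by exceptional divisors, and their section algebras commute with \'etale base change. Hence
\begin{equation}\label{eq:local}
Z_L\ \text{ is \'etale locally }\ U^P\times(Z_P)_{L|_P}.
\end{equation}

\begin{proposition}\label{prop:kirwan}
The scheme $N_L$ is a normal variety. Restriction and descent define an isomorphism $\kappa\colon N^1_K(Z)\to N^1(Y/\Gamma)$. It takes the preimage of $\mf c^+$ onto $\Mov(Y/\Gamma)$, and $X_L=(Y/\Gamma)_{\kappa(L)}$.
\end{proposition}

\begin{proof}
Let $N_L^\circ$ be the part of $N_L$ over $N^\circ/W$. A point $u\in N^\circ$ has trivial stabilizer in $K$, so $\mu|_{U^P}$ is a submersion at $u$. In the charts \eqref{eq:local}, $N^\circ/W$ is therefore smooth over $Z_P$, and $N_L^\circ$ is its base change to $(Z_P)_{L|_P}$. In particular $N_L^\circ$ is normal and birational to $N^\circ/W$.

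In case (i), the complement $N_L\setminus N_L^\circ$ lies in $Z_L^+\cup Z_L^-$. In case (ii) it lies in $K\cdot Z_L^+$, and $Z_L^+$ is stable under a Borel subgroup. By Lemma~\ref{lem:attr}, the complement has dimension at most $n$ and $n+1$ respectively. Every component of $N_L$ has dimension at least $2n-1$ and $2n-3$ respectively. By our bounds on $n$, the subset $N_L^\circ$ is big. Thus $N_L$ is a complete intersection in a Cohen--Macaulay variety and is regular in codimension one. So it is normal.

Let $X_1$ be the minimal resolution of $(Y/\Gamma)_1$, and let $N_1\subset N_L$ be the preimage of $(Y/\Gamma)_1$. By the local description, each exceptional divisor of $N_L^\circ\to N^\circ/W$ dominates a subvariety of codimension two. Hence $N_1$ is big in $N_L$.

By Theorem~\ref{thm:main}(i) and the hypotheses, the leaves of codimension two in $Y/\Gamma$ correspond to the $W$-orbits of reflection hyperplanes $H$. Each is dense in the image of the minimal orbit of $\mf{sl}(H)$ or $\mf{so}(H)$. The stabilizer in $\Gamma$ of a point over it is the image of $W_H$. It follows that $N_1$ is a principal $K/(K\cap W)$-bundle over $X_1$, independent of $L$. This defines $\kappa$.

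The map $\kappa$ matches the exceptional divisors on the two sides, and also the contracted curves. By \eqref{eq:exact}, it is an isomorphism provided that the characters of $K$ span $\Cl(Y)^\Gamma_\R$ freely. In case (i) this holds because $\Cl(Y)=\Z$ is the character group of $K$. In case (ii), $\Cl(Y)$ is finite for $n\ge7$. For $n=6$ it is $\Z$, and an orthogonal reflection acts on it by $-1$. So $\kappa$ is an isomorphism, and it matches the movable cones.

The fibres of $N_L^{ss}\to X_L$ have dimension at least $\dim K$. As $N_1$ is big in $N_L$, the subset $X_1$ is big in $X_L$. The variety $X_L$ is normal and projective over $Y/\Gamma$, and $\kappa(L)$ is ample on it. Hence it is the ample model of $\kappa(L)$.
\end{proof}

Choose a terminalization $\widetilde Z\to Z_L$. Let $B\subset Z_L$ be the locus over which this map is not an isomorphism.

\begin{lemma}\label{lem:qfact}
The variety $X_L$ is $\Q$-factorial if and only if both of the following hold:
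\begin{enumerate}
\item[(a)] if $p\in\widetilde Z^T$ and $w_p(L)=0$, then $w_p=0$ on $N^1_K(Z)$;
\item[(b)] $B\cap N_L^{ss}=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $T$-fixed point of $Z_L$ lies over the vertex, so it belongs to $N_L$. It is semistable exactly when $L$ has weight zero there. Indeed, if it is unstable for $SL_2$, then Kempf's optimal Borel subgroup contains $T$, so $T$ contains a destabilizing one-parameter subgroup.

Assume (a) and (b). Every equivariant line bundle $D$ on $\widetilde Z$ then restricts to a line bundle on $N_L^{ss}$. The stabilizers of closed orbits are reductive, and by (a) their identity components act trivially on its fibres. By Kempf's descent lemma, a power of $D$ descends to $X_L$. Since $\kappa$ is surjective, $X_L$ is $\Q$-factorial.

Conversely, let $X_L$ be $\Q$-factorial, and let $N'\subset\widetilde Z$ be the preimage of $N_L^{ss}$. By the proof of Proposition~\ref{prop:kirwan}, applied to $\widetilde Z$, the variety $N'$ is normal and contains $N_1$ as a big open subset. So a power of any $D|_{N'}$ is equivariantly pulled back from $X_L$. Its weights at the fixed points of $N'$ vanish, which gives (a). Taking $D$ ample shows that $N'\to N_L^{ss}$ contracts no curve, which gives (b).
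\end{proof}

\begin{lemma}\label{lem:dim}
Assume \textup{(a)}. Then \textup{(b)} fails if and only if $\dim B\ge2\dim K$.
\end{lemma}

\begin{proof}
Suppose that (b) fails, and take a closed orbit $Kz$ in $B\cap N_L^{ss}$. If $K_z$ is infinite, we may assume that $T$ fixes $z$. The fibre of $\widetilde Z$ over $z$ has positive dimension, so it contains fixed points $p,q$ with $w_p\ne w_q$. Both forms vanish at $L$, contrary to (a). So $K_z$ is finite. Since $\mu(z)=0$, the orbit $Kz$ is isotropic in its leaf. This leaf lies in $B$ and has dimension at least $2\dim K$.

Conversely, let $M\subset B$ be a leaf closure of dimension $2d\ge2\dim K$. By Lemma~\ref{lem:leaves}, it is generically finite over the image of some $U^P$ with $\dim V^P=d$.

In case (i), the points of $M$ with $\mu\ne0$ are semistable. So the image of $M\git_LT$ in $Z\git T$ is non-empty, closed and conic, and it contains the vertex. The invariant function $\mu$ vanishes at a semistable point over the vertex.

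In case (ii), let $M'$ be the normalization of $M$. It is a crepant partial resolution of the conic symplectic singularity $\Spec\C[M']$, which is finite over the image of $U^P$. The zero set of $\mu$ in $U^P=V^P\otimes\C^2$ consists of the pairs spanning an isotropic subspace. It has codimension three because $d\ge3$. Lemma~\ref{lem:ss} gives a semistable zero of $\mu$ in $M'$, and its image lies in $B\cap N_L^{ss}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}(i) and (ii)]
By Lemma~\ref{lem:coord}, condition (a) says that $L$ lies on none of the hyperplanes $e_\chi=t$.

Write $\widetilde Z=Z_{L'}$, with $L'$ general and close to $L$. By \eqref{eq:local}, the image of $B$ in $Z$ contains the leaf with stabilizer $P$ exactly when $L|_P$ and $L'|_P$ have different ample models. This means that $L|_P$ lies on a hyperplane of $\mc A(P)$ that does not contain the image of $\mf c$. By Lemma~\ref{lem:leaves}, we have $\dim B\ge2\dim K$ if and only if $L$ lies on a hyperplane of $\mc A_{\dim K}$.

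By Lemmas~\ref{lem:qfact} and~\ref{lem:dim}, $X_L$ is therefore $\Q$-factorial exactly when $L$ avoids the hyperplanes in the theorem. Proposition~\ref{prop:kirwan} now gives the Mori fan. Each of its chambers contains a class $L$ for which $Z_L$ is a terminalization, which proves the last assertion of the theorem.
\end{proof}

\begin{example}
Let $W=S_n$ permute the coordinates of $\C^n$, in case (i). For a partition $\lambda$ we have $e_\lambda(c)=c\,\mathrm{ct}(\lambda)$, where $\mathrm{ct}(\lambda)$ is the sum of the contents of its boxes. The number of terminalizations is one more than the number of values of $\mathrm{ct}$ on the partitions of $n$.
\end{example}

\begin{example}
Let $W\subset O(7)$ have type $B_7$, in case (ii). It acts on $\mf{so}_7$ by inner automorphisms. Let $c_1$ be the parameter of the sign changes and $c_2$ that of the other reflections. For a bipartition $(\lambda,\nu)$,
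\[
e_{(\lambda,\nu)}=(|\lambda|-|\nu|)c_1+2(\mathrm{ct}(\lambda)+\mathrm{ct}(\nu))c_2 .
\]
These forms vanish at fifteen positive slopes $c_1/c_2$:
\[
\tfrac27,\ \tfrac67,\ \tfrac{12}7,\ \tfrac{18}7,\quad\tfrac65,\ \tfrac{18}5,\quad\tfrac23,\ \tfrac83,\ \tfrac{22}3,\quad2,\ 4,\ 6,\ 10,\ 12,\ 18 .
\]
The positive slopes in $\mc A(B_k)$ are $1,\dots,k-1$, so $\mc A_3$ adds the slopes $1$ and $3$. Hence $Y/\Gamma$ has $18$ terminalizations, although $Y$ is its own terminalization. The slope $5$ is a wall for the linear quotient but not for $Y/\Gamma$.
\end{example}

\section{Triality and the minimal orbit of $G_2$}

In parts (iii) and (iv) of Theorem~\ref{thm:min}, the group $\Cl(Y)$ is finite. Each reflection has an irreducible fixed locus, whose pointwise stabilizer has order three or two respectively. By \eqref{eq:exact} and the McKay correspondence, $\dim N^1(Y/\Gamma)$ is the number of conjugacy classes of reflections in $\Gamma$. If there is one class, the movable cone is a ray and the terminalization is unique. We may assume that $\Gamma$ preserves a compact form of $\mf g$.

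\subsection{Conjugacy classes of reflections}

\begin{proof}[Proof of Theorem~\ref{thm:min}(iv)]
Let $V_1,V_2,V_3$ be the eight-dimensional real irreducible representations of $\mathrm{Spin}(8)$. The reflections lying over the three transpositions in $S_3$ are parametrized by the spaces $\PP(V_i)$. The group $\mathrm{Spin}(7)$ is transitive on the unit spinors, so $\mathrm{Spin}(8)$ is transitive on $\PP(V_i)\times\PP(V_j)$ for $i\ne j$. Two reflections over different transpositions are therefore simultaneously conjugate to two diagram involutions. They generate a copy of $S_3$ and are conjugate in it. Since $\Gamma$ contains reflections over different transpositions, all its reflections are conjugate.
\end{proof}

\begin{lemma}\label{lem:G2}
Let $\Gamma\subset G_2$ be a finite group generated by reflections that are not all conjugate. Then $\Gamma$ has order three, or it is the binary tetrahedral subgroup of a short root $SL_2$.
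\end{lemma}

\begin{proof}
View the compact group $G_2$ as the automorphism group of the octonions. The reflections are the conjugations $r_u$ by $p_u=(-1+\sqrt3u)/2$, where $u$ is an imaginary unit. Note that $r_{-u}=r_u^{-1}$.

Two such units $u\ne\pm v$ generate a quaternion algebra $\mathbb H$. Its unit quaternions $p$ form a short root $SU(2)$, acting on $\mathbb H\oplus\mathbb H\ell$ by $(a,b)\mapsto(pa\bar p,b\bar p)$. The elements $p_u,p_v$ act as $r_u,r_v$. So if $r_u,r_v\in\Gamma$, they generate a binary tetrahedral or binary icosahedral group. In both groups $\langle r_u\rangle$ and $\langle r_v\rangle$ are conjugate.

It follows that $\Gamma$ has exactly two classes of reflections, and that inversion swaps them. This excludes the icosahedral case. Two distinct conjugate reflections $r_u,r_v$ must then be conjugate in the tetrahedral group that they generate, so $(u,v)=-\frac13$. At most four unit vectors have pairwise inner product $-\frac13$. Hence $\Gamma$ has either two reflections, or the eight reflections of one binary tetrahedral group.
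\end{proof}

If $|\Gamma|=3$, then $Y/\Gamma$ is the nilpotent cone of $\mf{sl}_3$ \cite{BK}, whose only terminalization is the Springer resolution. The next proposition therefore completes the proof of Theorem~\ref{thm:min}.

\subsection{The binary tetrahedral group}

\begin{proposition}
Let $\Gamma$ be the binary tetrahedral subgroup of a short root $SL_2\subset G_2$. Then $Y'=Y/\Gamma$ has exactly two terminalizations.
\end{proposition}

\begin{proof}
Let $K\supset T$ be the long root $SL_2$ that centralizes the short root $SL_2$. Then
\[
\mf g=\mf{sl}_2^{\mathrm{long}}\oplus\mf{sl}_2^{\mathrm{short}}\oplus(\C^2\otimes S^3\C^2).
\]
The non-zero nilpotent elements of $\mf g^T$ are short root vectors, so $Y'^T=\{0\}$.

\emph{Step 1: the local structure.} A non-trivial element of $\Gamma$ is a reflection or has the central involution as a power. The fixed locus of this involution in $\mc O$ is the non-zero nilpotent orbit of $\mf{sl}_2^{\mathrm{long}}$. So, apart from the open leaf and the vertex, $Y'$ has two leaves $S_4$ and $S_2$, of dimensions four and two.

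Along $S_4$ the singularity has type $A_2$, with two exceptional divisors $E_1,E_2$. The Namikawa Weyl group is thus the Weyl group of type $A_2$. Together with $-1$, it generates a dihedral group $\Delta$ of order twelve. The binary octahedral group acts on $Y'$, commutes with $K$, and swaps $E_1$ and $E_2$. It acts on $N^1(Y')$ by the reflection in the bisector of $\Mov(Y')$, which belongs to $\Delta$.

The slice to $S_2$ is $S^3\C^2/\Gamma$, the linear quotient of the complex reflection group $G_4$. This has exactly two terminalizations, both smooth \cite{LS,Be}. Their central fibres have four components of dimension two, by the McKay correspondence \cite{KaM}. The divisors $E_1,E_2$ restrict to the two exceptional divisors of the slice, and ample models localize as in \eqref{eq:local}. So the bisector is a wall for $Y'$, and every terminalization $X$ of $Y'$ is smooth away from its central fibre.

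\emph{Step 2: for $L$ ample on $X$, at most nine points $p\in X^T$ have $w_p(L)\le0$.} The varieties $\Lambda_p$ are distinct three-dimensional components of $X^+$. Suppose that $\Lambda_p$ lies in the central fibre. By semismallness it is a component of that fibre, so it is $K$-stable. The weights of $L$ on $\Lambda_p^T$ are then symmetric about zero, and \eqref{eq:order} gives $w_p(L)>0$. So it suffices to count the three-dimensional components of $X^+$ outside the central fibre.

The positive part of $\mf g$ is $S^3\C^2\oplus\C e$, where $e$ is a highest root vector. In it, $Y^+$ is the product of the cone of cubes with $\C e$. This is an irreducible threefold. It meets the fixed algebra $\mf{sl}_3$ of a reflection in two planes, and it meets $\mf{sl}_2^{\mathrm{long}}$ in a line. So there is one component over the open leaf, there are at most $2\cdot2$ over $S_4$, and there are at most four over $S_2$. The total is at most nine.

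\emph{Step 3: there is no other wall.} Suppose that $\sigma$ is a wall in the interior of $\Mov(Y')$, different from the bisector. Let $X$ be an adjacent terminalization, and $F$ the exceptional locus of $X\to Y'_\sigma$. By Step 1, $F$ lies in the central fibre. By Lemma~\ref{lem:leaves}, its image in $Y'_\sigma$ is finite, and hence fixed by $K$. So $w_p$ vanishes on $\sigma$ for every $p\in F^T$.

As $\dim F>0$, one of these forms, say $w$, is non-zero. The ray $\sigma$ lies on no mirror of $\Delta$, so the orbit $\Delta w$ has twelve elements. By Lemma~\ref{lem:lowest}, the lowest form $w_{p_0}$ is fixed by the reflection in the bisector. It is non-zero, since both $w$ and $-w$ occur. So $\Delta w_{p_0}$ has six elements.

By Lemma~\ref{lem:DH}(ii), all eighteen forms occur among the $w_p$. Nine of them are negative on a general ample class. By Step 2 and the symmetry under $-1$, each occurs exactly once, and no other form occurs. In particular no $w_p$ is zero, so $K$ has no fixed point on $X$.

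The singular locus of $X$ is finite, by Step 1 and Lemma~\ref{lem:leaves}. It is thus fixed by $K$, and so $X$ is smooth. Moreover, the only forms vanishing on $\sigma$ are $\pm w$, so $|F^T|=2$. A projective $T$-variety of dimension $d$ with a linearized ample bundle has at least $d+1$ fixed points. Hence $F$ is a curve, and its components are rational.

Let $f\colon\PP^1\to F$ be the normalization of a component. Since $K_X$ is trivial, the space of maps $\PP^1\to X$ has dimension at least six at $f$. But every deformation of $f$ is contracted by $X\to Y'_\sigma$, so it maps into $F$ and is a reparametrization of $f$. These form a family of dimension three, a contradiction.
\end{proof}

\end{document}
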